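\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pe}[1]{\langle#1\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Regular functional calculi and super-decomposability]{Regular functional calculi and super-decomposability of compact perturbations of normal operators}
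\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact condition on the singular values of a compact operator $K$ which ensures that, for every normal operator $N$, the operator $N+tK$ is super-decomposable for most $t\in\C$. If the condition holds, then for all $t$ outside a polar set $N+tK$ has a functional calculus with partitions of unity in its bicommutant, and every compact polar subset of $\C\setminus\{0\}$ can be exceptional. If it fails, every $t\neq0$ can be exceptional. The threshold lies beyond the Hilbert--Schmidt class, at singular values of order $1/(\sqrt n\log\log n)$. For Hilbert--Schmidt perturbations we identify the much smaller capacity that governs the exceptional set, and for trace-class perturbations we give criteria for an individual operator.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded linear operator on a separable, infinite-dimensional complex Hilbert space $H$. If $\sigma(T)$ is real and the resolvent obeys Levinson's $\log\log$ condition, a classical theorem of Lyubich and Matsaev \cite{LM} provides spectral subspaces for all intervals. Dyn'kin \cite{Dy} obtained a functional calculus in this situation from the formula
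\begin{equation}\label{dynkin}
\ph(T)=\frac1\pi\int_\C\db\ph(z)\,(T-z)^{-1}\,dm(z),
\end{equation}
where $m$ is area measure and $\db\ph$ decays fast enough near $\sigma(T)$. A calculus containing partitions of unity makes $T$ \emph{super-decomposable}: for every open cover $\{U,V\}$ of $\sigma(T)$ some operator $R$ commuting with $T$ satisfies
$$
\sigma(T|_{\overline{RH}})\subseteq\overline U,\qquad \sigma(T|_{\overline{(I-R)H}})\subseteq\overline V .
$$
This implies decomposability in the sense of Foia\c s; see \cite{LN}.

\smallskip

For a compact perturbation of a normal operator the spectrum may have interior, and there is then no resolvent to integrate. The usual substitute is a formal resolvent along well-chosen curves. It was developed by Foia\c s, Jung, Ko and Pearcy \cite{FJKP}, Fang and Xia \cite{FX}, Klaja \cite{Kl}, Albrecht and Chevreau \cite{AC}, and Gallardo-Guti\'errez and Gonz\'alez-Do\~na \cite{GG25}; Putinar and Yakubovich \cite{PY} cut the spectrum by means of a functional model. These works tie the perturbation to the spectral measure by a summability or smoothness hypothesis. Without such hypotheses, Guo, Jiang, Wang and Zhu \cite{GJWZ} have recently obtained invariant subspaces for all trace-class perturbations of normal operators.

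\smallskip

We start from the main theorem of \cite{GG26}. It concerns $T=D+\sum_ku_k\otimes v_k$, where $D$ is diagonal, the coefficients $\alpha$ of all the vectors $u_k,v_k$ satisfy
\begin{equation}\label{logcond}
\sum|\alpha|^2\log(1+1/|\alpha|)<\infty,
\end{equation}
and $T$, $T^*$ have countably many eigenvalues. It asserts that $T$ has an exhaustive family of spectral cuts, that is, the operator $R$ above can be taken to be a spectral idempotent. Our aim is to find out how far super-decomposability extends when the normal operator is arbitrary and only the size of the perturbation is restricted.

Two facts dictate the form of the answer. First, some perturbations must be excluded even in rank one, and countability of the point spectra does not exclude all the bad ones: Example \ref{example} satisfies the hypotheses just quoted and is not decomposable. We therefore introduce a coupling constant $t$ and measure the set of its bad values. Secondly, beyond the trace class an exhaustive family of cuts may be missing for all $t\ne0$ (Remark \ref{nocuts}). We therefore replace idempotents by partitions of unity in the bicommutant $\{T\}''$.

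\begin{definition*}
\emph{The operator $T$ admits a \textbf{regular functional calculus} if there are an open disc $\Omega\supset\sigma(T)$, a subalgebra $\A$ of $C_c(\Omega)$ and a homomorphism $\ph\mapsto\ph(T)$ from $\A$ to $\{T\}''$ such that:}
\begin{enumerate}
\item[(R1)] \emph{if $F\subset U\subseteq\Omega$, with $F$ compact and $U$ open, some $\ph\in\A$ is supported in $U$ and equals $1$ near $F$;}
\item[(R2)] \emph{$f\ph\in\A$ whenever $\ph\in\A$ and $f$ is holomorphic near $\supp\ph$;}
\item[(R3)] \emph{if $\ph\in\A$ is holomorphic near $\sigma(T)$, then $\ph(T)$ is given by the Dunford calculus.}
\end{enumerate}
\end{definition*}

For a compact operator $K$ with singular values $s_n=s_n(K)$, put
$$
\tau_K(x)=\sum_{n:\ 0<s_n\le\exp(-e^x)}\frac{s_n^2}{\log(1/s_n)}\qquad(x\ge0),
$$
and let $\Sg$ be the class of those $K$ for which
\begin{equation}\label{star}
\int_1^\infty\Big(\frac{\tau_K(x)}{x}\Big)^{1/2}dx<\infty .
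\end{equation}
Since $\tau_K(x)\le e^{-x}\norm K_2^2$, the class $\Sg$ contains the Hilbert--Schmidt operators. It is contained in every Schatten class of exponent $p>2$. If $s_n\asymp n^{-1/2}(\log\log n)^{-\gamma}$, then $K\in\Sg$ exactly when $\gamma>1$. Our main result consists of the following three statements (Theorems \ref{main}, \ref{sharp ideal} and \ref{sharp polar}).

\begin{enumerate}
\item[(i)] \emph{If $N$ is normal and $K\in\Sg$, then for all $t$ outside a polar set $N+tK$ admits a regular functional calculus and is super-decomposable.}
\item[(ii)] \emph{If $K_0\notin\Sg$ is compact, there are a diagonal $D$ and a $K$ with $s_n(K)\le s_n(K_0)$ such that $D+tK$ is super-decomposable only for $t=0$.}
\item[(iii)] \emph{For every compact polar set $E\subset\C\setminus\{0\}$ there are a diagonal $D$ and $K\in\Sg$ such that $D+tK$ is not super-decomposable for any $t\in E$.}
\end{enumerate}

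In Section \ref{sec2} we give a meaning to \eqref{dynkin} inside the spectrum of a general operator, in terms of a weight. Section \ref{sec3} adapts an argument of Domar \cite{Do57,Do88} to decide when the weight allows partitions of unity.

\smallskip

In Section \ref{sec4} we prove (i). We also show that for Hilbert--Schmidt perturbations the exceptional set has zero capacity for the kernel $\log\log(1/|t|)$. For an individual trace-class perturbation of any normal operator we give sufficient conditions on the perturbation determinant. They require nothing like \eqref{logcond} and hold whenever the construction of \cite{GG26} applies along almost every horizontal and vertical line. We do not obtain a necessary and sufficient condition for an individual operator.

\smallskip

Statements (ii) and (iii) are proved in Section \ref{sec5}. In Section \ref{sec6} we show that the $\log\log$ capacity is already optimal in rank one.

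\section{Admissible weights and a regular functional calculus}\label{sec2}

The aim of this section is a criterion for the existence of a regular functional calculus, valid for any bounded operator $T$ on $H$. Fix an open disc $\Omega\supset\sigma(T)$. We write $|S|=(S^*S)^{1/2}$ and $(u\otimes v)x=\pe{x,v}u$, and $B(c,r)$ is an open disc. For $x\in H$ let
$$
p_x(z)=\sup_{\eps>0}\Big(\pe{(|T-z|+\eps)^{-1}x,x}+\pe{(|(T-z)^*|+\eps)^{-1}x,x}\Big)\in[0,\infty].
$$

\begin{definition}
A \emph{weight} is a Borel function $w:\Omega\to[0,1]$. It is \emph{admissible for $T$} if, with the convention $0\cdot\infty=0$,
\begin{equation}\label{adm}
\int_\Omega p_x\,w\,dm\le C\norm x^2\qquad(x\in H).
\end{equation}
It is a \emph{Levinson weight} if for every open $U\subseteq\Omega$ and compact $F\subset U$ there is $C$ such that
\begin{equation}\label{lev}
\max_F|f|\le C\int_U|f|\,w\,dm\qquad\text{for all $f$ holomorphic in $U$.}
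\end{equation}
\end{definition}

Let $\A_w$ consist of those $\ph\in C_c(\Omega)$ whose distributional derivative $\db\ph$ is a function with $|\db\ph|\le C_\ph w$. By Leibniz's rule, $\A_w$ is an algebra satisfying (R2). For $\ph\in\A_w$ the Cauchy--Green formula reads
\begin{equation}\label{CG}
\ph(\lambda)=\frac1\pi\int\frac{\db\ph(z)}{\lambda-z}\,dm(z).
\end{equation}
The next lemma supplies a substitute for $\pe{(T-z)^{-1}x,y}$.

\begin{lemma}\label{resolvent}
Let $S=T-z$ and $R_\eps=R_\eps(z)=(S^*S+\eps^2)^{-1}S^*$. If $p_x(z)$ and $p_y(z)$ are finite, then as $\eps\to0$
\begin{equation}\label{oo}
\norm{R_\eps x}+\norm{R_\eps^*y}=o(\eps^{-1/2}),\quad
\norm{x-SR_\eps x}+\norm{y-S^*R_\eps^*y}=o(\eps^{1/2}).
\end{equation}
Moreover, $r_{x,y}(z)=\lim_{\eps\to0}\pe{R_\eps x,y}$ exists and $|r_{x,y}(z)|^2\le p_x(z)p_y(z)$.
\end{lemma}

\begin{proof}
The spectral measure $\mu$ of $|S^*|$ at $x$ satisfies $\int s^{-1}d\mu\le p_x(z)$. Since $R_\eps=S^*(SS^*+\eps^2)^{-1}$, dominated convergence gives
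$$
\eps\norm{R_\eps x}^2+\eps^{-1}\norm{x-SR_\eps x}^2=\int\frac{\eps}{s^2+\eps^2}\,d\mu(s)\longrightarrow0 .
$$
The vector $y$ is treated in the same way, with $|S|$. Write $x=|S^*|^{1/2}\xi$ and $y=|S|^{1/2}\eta$, where $\norm\xi^2\le p_x(z)$ and $\norm\eta^2\le p_y(z)$. If $S=U|S|$ is the polar decomposition, then
$$\pe{R_\eps x,y}=\pe{U^*|S^*|^2(|S^*|^2+\eps^2)^{-1}\xi,\eta}\longrightarrow\pe{U^*\xi,\eta}.\qedhere$$
\end{proof}

\begin{theorem}\label{calculus}
If $w$ is admissible for $T$, the formula
$$
\pe{\ph(T)x,y}=\frac1\pi\int\db\ph\;r_{x,y}\,dm
$$
defines a homomorphism $\A_w\to\{T\}''$ satisfying {\rm(R3)}. If $w$ is also a Levinson weight, this is a regular functional calculus.
\end{theorem}

\begin{proof}
For fixed $x,y$, the function $r_{x,y}$ is defined almost everywhere on $\{w>0\}$. By \eqref{adm} and Lemma \ref{resolvent} the integral is a bounded sesquilinear form. Off $\sigma(T)$ we have $r_{x,y}(z)=\pe{(T-z)^{-1}x,y}$, so (R3) follows from \eqref{CG} and Fubini's theorem.

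If $X$ commutes with $T$, then
$$
R_\eps X-XR_\eps=R_\eps X(I-SR_\eps)-(I-R_\eps S)XR_\eps .
$$
By \eqref{oo}, $r_{Xx,y}=r_{x,X^*y}$ almost everywhere on $\{w>0\}$. Hence $\ph(T)\in\{T\}''$.

To prove multiplicativity, let $\ph,\psi\in\A_w$ and $x,y\in H$. For almost every $z$ in $\{w>0\}$ the numbers $p_x(z)$, $p_y(z)$ and
$$
M=\int\frac{p_x(\zeta)+p_y(\zeta)}{|\zeta-z|}\,w(\zeta)\,dm(\zeta)
$$
are finite. Fix such a $z$, and put $y_\eps=R_\eps(z)^*y$ and $d_\eps=y-(T-z)^*y_\eps$. Since $T-z=(T-\zeta)+(\zeta-z)$ and $(T-\zeta)R_\delta(\zeta)x\to x$ as $\delta\to0$, we have
$$
r_{x,y}(\zeta)-r_{x,d_\eps}(\zeta)=\pe{x,y_\eps}+(\zeta-z)\,r_{x,y_\eps}(\zeta)
$$
for almost every $\zeta$ in $\{w>0\}$. Therefore
\begin{multline*}
\pi\pe{\psi(T)x,y_\eps}=\int_{|\zeta-z|>\eps}\db\psi(\zeta)\,\frac{r_{x,y}(\zeta)-\pe{x,y_\eps}}{\zeta-z}\,dm(\zeta)\\
-\int_{|\zeta-z|>\eps}\frac{\db\psi(\zeta)\,r_{x,d_\eps}(\zeta)}{\zeta-z}\,dm(\zeta)+\int_{|\zeta-z|\le\eps}\db\psi\;r_{x,y_\eps}\,dm .
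\end{multline*}
By the Cauchy--Schwarz inequality and \eqref{adm}, the last two integrals are bounded by $C(M/\eps)^{1/2}\norm{d_\eps}$ and $C(M\eps)^{1/2}\norm{y_\eps}$. Both tend to zero by \eqref{oo}. In the limit, using \eqref{CG},
$$
r_{\psi(T)x,y}(z)=\psi(z)\,r_{x,y}(z)+\frac1\pi\int\frac{\db\psi(\zeta)\,r_{x,y}(\zeta)}{\zeta-z}\,dm(\zeta).
$$
Multiply by $\db\ph(z)/\pi$ and integrate. Fubini's theorem and \eqref{CG} give
$$
\pe{\ph(T)\psi(T)x,y}=\frac1\pi\int(\psi\,\db\ph+\ph\,\db\psi)\,r_{x,y}\,dm=\pe{(\ph\psi)(T)x,y}.
$$

Finally, let $w$ be a Levinson weight and let $F\subset U$ be as in (R1). Take $\chi\in C_c^\infty(U)$ equal to $1$ near $F$, and an open set $G\supset\supp\db\chi$ with $\overline G\subset U\setminus F$. By \eqref{lev} and the Hahn--Banach theorem there is $g\in L^\infty(G)$ such that $\int f\,\db\chi\,dm=\int_Gfgw\,dm$ for all bounded holomorphic $f$ on $G$. The function
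$$\ph(\lambda)=\frac1\pi\int_G\frac{g(z)w(z)}{\lambda-z}\,dm(z)$$
is continuous, satisfies $|\db\ph|\le\norm g_\infty w$, and coincides with $\chi$ off $\overline G$. This proves (R1).
\end{proof}

We close the section with a standard consequence.

\begin{proposition}\label{superdec}
An operator admitting a regular functional calculus is super-decomposable.
\end{proposition}

\begin{proof}
Let $\{U,V\}$ be an open cover of $\sigma(T)$. Choose $\chi\in\A$ supported in $U\cup V$ and equal to $1$ near $\sigma(T)$. Then $\chi(T)=I$ and $(z\chi)(T)=T$.

Let $\ph\in\A$ and $\lambda\notin\supp\ph$. Take $\psi\in\A$ equal to $1$ near $\supp\ph$ and to $0$ near $\lambda$. The operator $X=(\psi/(z-\lambda))(T)$ commutes with $T$ and $\ph(T)$, and $(T-\lambda)X\ph(T)=\ph(T)$. Thus the restriction of $T$ to $\overline{\ran\ph(T)}$ has its spectrum in $\supp\ph$.

Now choose $\ph$ supported in $U$ and equal to $1$ near $\supp\chi\setminus V$. Then $I-\ph(T)=(\chi-\chi\ph)(T)$ and $\supp(\chi-\chi\ph)\subset V$, so $R=\ph(T)$ is as required.
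\end{proof}

\section{Levinson weights}\label{sec3}

In this section we give conditions for \eqref{lev}. By compactness, it suffices to check \eqref{lev} when $U$ runs through arbitrarily small neighbourhoods of each point and $F\subset U$ is some compact neighbourhood of that point. In particular, the pairs $U=B(c,2r)$, $F=\overline{B(c,r)}$ with rational data suffice. The method is Domar's \cite{Do57,Do88}, in a form adapted to integral bounds. We write $\mathbb A(\xi,\xi')=\{z:\xi<|z-c|<\xi'\}$.

\begin{lemma}\label{annuli}
Let $w$ be a weight, $\Lambda>1$ and $B(c,2r)\subseteq\Omega$. Suppose that there are $n_0$ and radii $r=\xi_{n_0-1}<\xi_{n_0}<\cdots$ with $\sup\xi_n<2r$ such that, for $n\ge n_0$,
\begin{equation}\label{annular}
m\big(\{w<e^{-\Lambda^n}\}\cap\mathbb A(\xi_{n-1},\xi_n)\big)+e^{-\Lambda^n}\le\frac{\pi}{8\Lambda}(\xi_n-\xi_{n-1})^2 .
\end{equation}
Then \eqref{lev} holds for $U=B(c,2r)$ and $F=\overline{B(c,r)}$.
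\end{lemma}

\begin{proof}
Let $\int_U|f|w\,dm\le1$, $u=\log^+|f|$ and $M(\xi)=\max_{|z-c|=\xi}u$. By Chebyshev's inequality, the left side of \eqref{annular} bounds the area of $\{u>2\Lambda^n\}\cap\mathbb A(\xi_{n-1},\xi_n)$.

Suppose $M(\xi_{n-1})\ge4\Lambda^n$. Then $u\ge4\Lambda^n$ at some point of the middle circle of the annulus. The sub-mean value inequality on the disc of radius $(\xi_n-\xi_{n-1})/2$ about that point yields $4\Lambda^n\le2\Lambda^n+M(\xi_n)/(2\Lambda)$, that is, $M(\xi_n)\ge4\Lambda^{n+1}$. As $M(\sup\xi_n)$ is finite, we must have $M(r)<4\Lambda^{n_0}$. The assertion follows by homogeneity.
\end{proof}

\begin{corollary}\label{domar}
Let $\Lambda>1$ and $\beta_n=m\{z\in\Omega:w(z)<e^{-\Lambda^n}\}$. If $\sum_{n\ge1}(\beta_n/n)^{1/2}<\infty$, then $w$ is a Levinson weight.
\end{corollary}

\begin{proof}
Let $n_0=2^{j_0}$ and $\xi_{n_0-1}=r$. The left side of \eqref{annular} is positive, bounded and continuous in $\xi_n$, so we may choose the radii successively so as to have equality. The annuli are disjoint and the level sets decrease. Hence $\sum_{n\ge2^j}(\xi_n-\xi_{n-1})^2\le C(\beta_{2^j}+4^{-j})$ for $j\ge j_0$. Applying the Cauchy--Schwarz inequality on dyadic blocks, we get
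$$
\sup\xi_n-r\le C\sum_{j\ge j_0}(2^j\beta_{2^j}+2^{-j})^{1/2}.
$$
The series converges by the condensation test, so the right side is less than $r$ for large $j_0$.
\end{proof}

\section{Regular functional calculi for compact perturbations of normal operators}\label{sec4}

In this section we construct admissible weights for $N+tK$, where $N$ is normal, and show that they are Levinson weights for most $t$. Fix $t_0\ge1$ and an open disc $\Omega\supset\sigma(N)$. When $K$ is given, we take $\Omega$ to contain $\sigma(N+tK)$ for all $|t|\le t_0$.

\subsection{The auxiliary operators}
If $z$ is not an eigenvalue of $N$, write $N-z=JA$, where $A=|N-z|$ is injective and $J$ is a unitary commuting with $A$. For a compact operator $X$, let $n(y,X)$ be the number of its singular values exceeding $y$. The operator functions below are weakly Borel, so the scalar functions derived from them are Borel. Constants in this subsection may depend on $\Omega$ and $t_0$, but not on $K$.

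The following lemma is an estimate of Cwikel's type \cite{Cw}; for the smooth splitting used in its proof, compare \cite{HKRV}.

\begin{lemma}\label{cwikel}
Let $K$ be Hilbert--Schmidt and $0<\theta<1$. For almost every $z$ there is a compact operator $Q_\theta=Q_\theta(z)$ with $K=JA^\theta Q_\theta A^{1-\theta}$, and
\begin{equation}\label{weak}
\int_\C n(y,Q_\theta(z))\,dm(z)\le C_\theta\,y^{-2}\norm K_2^2\qquad(y>0).
\end{equation}
\end{lemma}

\begin{proof}
Let $K=\sum s_nu_n\otimes v_n$ be a Schmidt expansion, with $s_n>0$, and let $(e_n)$ be the standard basis of $\ell^2$. For almost every $z$ we may set
\begin{equation}\label{XY}
Xe_n=s_n^\theta A^{-\theta}u_n,\qquad Ye_n=s_n^{1-\theta}A^{\theta-1}v_n,
\end{equation}
because $|\zeta|^{-a}$ is locally integrable for $a<2$. Fix $y>0$ and let
$$
h(\xi)=\min(\xi^\theta,y^{2\theta}\xi^{-\theta})=y^\theta\int_\R(\xi/y)^{i\theta a}\frac{da}{\pi(1+a^2)}\qquad(\xi>0).
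$$
The operator $X'e_n=h(s_nA^{-1})u_n$ is $y^\theta$ times an average of the isometries $e_n\mapsto(s_n/y)^{i\theta a}A^{-i\theta a}u_n$. So $\norm{X'}\le y^\theta$. By the spectral theorem,
$$
\int_\C\norm{X-X'}_2^2\,dm\le\sum_n\int_{|\zeta|<s_n/y}\Big(\frac{s_n}{|\zeta|}\Big)^{2\theta}dm(\zeta)=\frac{\pi y^{2\theta-2}}{1-\theta}\norm K_2^2 .
$$
Taking $y=1,\frac12,\frac13,\dots$ shows that $X$ is compact almost everywhere. Also $n(2y^\theta,X)\le y^{-2\theta}\norm{X-X'}_2^2$, and this has integral at most $Cy^{-2}\norm K_2^2$. The same applies to $Y$, with $1-\theta$ in place of $\theta$. The operator $Q_\theta=J^*XY^*$ factorizes $K$ as stated, and $n(4y,Q_\theta)\le n(2y^\theta,X)+n(2y^{1-\theta},Y)$.
\end{proof}

For Hilbert--Schmidt $K$ put $Q=Q_{9/10}\oplus Q_{1/10}$ and
$$
V_K(z,t)=(1+\norm{Q(z)})\,\norm{(I+tQ(z))^{-1}}\in[1,\infty],
$$
with the value $\infty$ if the inverse does not exist. Let $\lambda_j$ be the non-zero eigenvalues of $Q(z)$, repeated according to algebraic multiplicity. Let $Z(z)$ be the list of the roots $\zeta$, $|\zeta|\le2t_0$, of the equations $1+\zeta^3\lambda_j^3=0$. Finally, let $\Phi(z)=\sum_j\log(1+s_j(Q(z))^3)$.

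\begin{lemma}\label{logV}
We have $\int_\C\Phi\,dm\le C\norm K_2^2$. For almost every $z$, $\#Z(z)\le C\Phi(z)$ and
\begin{equation}\label{Vbound}
\log V_K(z,t)\le C(1+\Phi(z))+\sum_{\zeta\in Z(z)}\log^+\frac1{|t-\zeta|}\qquad(|t|\le t_0).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{weak}, since $\Phi=\int_0^\infty n(y,Q)\frac{3y^2}{1+y^3}dy$. The inequalities of Weyl and Horn \cite[Chapter II]{GK} give
$$
\sum_j\log(1+|\lambda_j|^3)\le\Phi,\qquad\sum_j\log(1+s_j(Q^3))\le\Phi .
$$
In particular $\#Z\le C\Phi$. Also $\log(1+\norm Q)\le1+\Phi$. For a trace-class operator $X$ one has $\norm{(I+X)^{-1}}\le|\det(I+X)|^{-1}\prod_j(1+s_j(X))$, by \cite[Theorem V.5.1]{GK}. Since $(I+tQ)^{-1}=(I-tQ+t^2Q^2)(I+t^3Q^3)^{-1}$, we obtain
$$
\log V_K\le C(1+\Phi)-\sum_j\log|1+t^3\lambda_j^3| .
$$
If $|\lambda_j|<1/(2t_0)$, then $-\log|1+t^3\lambda_j^3|\le C\log(1+|\lambda_j|^3)$. Otherwise $|1+t^3\lambda_j^3|\ge(2t_0)^{-3}\prod|t-\zeta|$, where the product is over the three roots. This proves \eqref{Vbound}.
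\end{proof}

Set $\kappa=3/2$ and $\rho_k=\exp(-\kappa^k)$ for $k\ge0$. The factor $\rho_k^{-1/20}$ in the next statement is what allows us to leave the Hilbert--Schmidt class.

\begin{proposition}\label{weight}
Let $K$ be compact, and let $K_k$ be Hilbert--Schmidt operators with $\norm{K-K_k}\le\rho_k$. For $|t|\le t_0$ the weight
$$
w_t(z)=\min\Big\{1,\ \inf_{k\ge0}\ \rho_k^{-1/20}\,V_{K_k}(z,t)^{-2}\Big\}
$$
is admissible for $N+tK$. In particular, if $K$ is Hilbert--Schmidt, then $V_K(\cdot,t)^{-2}$ is admissible for $N+tK$.
\end{proposition}

\begin{proof}
Let $\theta=9/10$, $S=N+tK-z$ and $x=A^\theta\xi$. We claim that
\begin{equation}\label{lowspec}
\norm{1_{[0,\rho_k]}(|S^*|)x}+\norm{1_{[0,\rho_k]}(|S|)x}\le C\rho_k^{4/5}\,V_{K_k}(z,t)\norm\xi .
\end{equation}
We may assume that $V_{K_k}(z,t)<\infty$. Write $\rho=\rho_k$ and $S_k=N+tK_k-z$, and let $Q_\theta$, $Q_{1-\theta}$ correspond to $K_k$. Then
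$$
S_k=JA^\theta(I+tQ_\theta)A^{1-\theta},\qquad A^\theta Q_\theta=A^{1-\theta}Q_{1-\theta}A^{2\theta-1}.
$$
The second identity comes from the two factorizations of $K_k$, since $A^{1-\theta}$ has dense range. Put
$$P=1_{[0,\rho]}(A),\qquad \eta=(I+tQ_\theta)^{-1}J^*\xi,\qquad h=A^{\theta-1}(I-P)\eta .$$
Then $\norm h\le\rho^{-1/10}\norm\eta$ and
$$
\norm{x-S_kh}=\norm{A^\theta(I+tQ_\theta)P\eta}\le C(1+\norm{Q_{1-\theta}})\rho^{4/5}\norm\eta .
$$
Since $\norm{1_{[0,\rho]}(|S^*|)S}\le\rho$ and $\norm{S-S_k}\le t_0\rho$,
$$
\norm{1_{[0,\rho]}(|S^*|)x}\le(1+t_0)\rho\norm h+\norm{x-S_kh}.
$$
This bounds the first term of \eqref{lowspec}. The second is bounded in the same way, starting from $S_k^*=A^\theta(I+tQ_{1-\theta})^*A^{1-\theta}J^*$ and $A^\theta Q_{1-\theta}^*=A^{1-\theta}Q_\theta^*A^{2\theta-1}$.

For every $s\ge0$ we have $1/s\le e+\sum_{k:\,s\le\rho_k}\rho_{k+1}^{-1}$. Moreover $\rho_{k+1}^{-1}\rho_k^{8/5}=\rho_k^{1/10}$. Thus \eqref{lowspec} gives
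$$
p_x(z)\le C\Big(1+\sum_k\rho_k^{1/10}V_{K_k}(z,t)^2\Big)\norm\xi^2 .
$$
It follows that $w_t(z)p_x(z)\le C\norm{|N-z|^{-9/10}x}^2$ for all $x$, the right side being infinite outside the domain. Since $\sup_\lambda\int_\Omega|\lambda-z|^{-9/5}dm(z)<\infty$, we obtain \eqref{adm}.
\end{proof}

\subsection{Perturbations in the class $\Sg$}
We can now prove the main result of the section.

\begin{theorem}\label{main}
Let $N$ be normal and $K\in\Sg$. For all $t$ outside a polar subset of $\C$, the operator $N+tK$ admits a regular functional calculus and is super-decomposable.
\end{theorem}

\begin{proof}
It suffices to treat $|t|\le t_0$. Let $K_k$ be the part of the Schmidt expansion of $K$ with $s_j>\rho_k$. Let $w_t$ be the weight of Proposition \ref{weight} and $\beta_n(t)=m\{w_t<e^{-\kappa^n}\}$. By Theorem \ref{calculus}, Proposition \ref{superdec} and Corollary \ref{domar}, we need only show that the Borel set where $\sum(\beta_n(t)/n)^{1/2}=\infty$ is polar.

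If it is not, it carries a probability measure $\mu$ with $\sup_\zeta\int\log^+\frac1{|t-\zeta|}d\mu(t)<\infty$, by Frostman's theorem \cite{Ra}. Lemma \ref{logV} gives
$$
\int\!\!\int_\Omega\log V_{K_k}\,dm\,d\mu\le C(1+\norm{K_k}_2^2).
$$
If $w_t(z)<e^{-\kappa^n}$, then $2\log V_{K_k}(z,t)>\kappa^n+\kappa^k/20$ for some $k$. By Chebyshev's inequality,
$$
\int\beta_n\,d\mu\le C\sum_k\frac{1+\norm{K_k}_2^2}{\kappa^n+\kappa^k}\le Cn\kappa^{-n}+C\sum_js_j^2\sum_{k:\ \kappa^k>\log(1/s_j)}\frac1{\kappa^n+\kappa^k}.
$$
When $\log(1/s_j)\ge\kappa^{n/2}$, we bound the inner sum by $3/\log(1/s_j)$. These indices contribute at most $3\tau_K(cn)$, where $c=\frac12\log\kappa$. For the remaining indices the inner sum is at most $Cn\kappa^{-n}$, while $\sum s_j^2\le C+\kappa^{n/2}\tau_K(0)$, and $\tau_K(0)$ is finite by \eqref{star}. Hence $\int\beta_n\,d\mu\le C(\tau_K(cn)+n\kappa^{-n/2})$. By Jensen's inequality and \eqref{star},
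$$
\int\sum_n\Big(\frac{\beta_n(t)}n\Big)^{1/2}d\mu(t)\le C\sum_n\Big(\frac{\tau_K(cn)}n+\kappa^{-n/2}\Big)^{1/2}<\infty,
$$
a contradiction.
\end{proof}

\subsection{Hilbert--Schmidt and trace-class perturbations}
For Hilbert--Schmidt operators the exceptional set is far smaller than a general polar set. A compact set has \emph{zero $\log\log$ capacity} if it carries no probability measure $\mu$ with
\begin{equation}\label{energy}
\iint\log^+\log^+\frac1{|t-t'|}\,d\mu(t)\,d\mu(t')<\infty .
\end{equation}

\begin{theorem}\label{HS}
Let $N$ be normal, $K$ Hilbert--Schmidt and $\mu$ a compactly supported probability measure satisfying \eqref{energy}. Then $N+tK$ admits a regular functional calculus for $\mu$-almost every $t$.
\end{theorem}

\begin{proof}
Let $\mu$ be supported in $\{|t|\le t_0\}$ and put $w_t=V_K(\cdot,t)^{-2}$. It suffices to verify the hypothesis of Lemma \ref{annuli}, with $\Lambda=5$ and a fixed disc $B(c,2r)$, for $\mu$-almost every $t$.

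Let $\mathcal D_n$ be the family of half-open squares of side $\ell_n=2^{-2^n}$ in a translate of the dyadic grid, and let $I_n(t)\in\mathcal D_n$ contain $t$. For a random translate, the inclusion $B(t,\ell_{n+1})\subseteq I_n(t)$ fails with probability at most $4\ell_n$. By the Borel--Cantelli lemma and Fubini's theorem, we can fix the grid so that, for $\mu$-almost every $t$, the inclusion holds for all large $n$. Put $G_I=\{z\in\Omega:Z(z)\text{ meets }I\}$. For such $t$ and large $n$, Lemma \ref{logV} yields
\begin{equation}\label{incl}
\{w_t<e^{-5^n}\}\subseteq G_{I_n(t)}\cup\{\Phi>2^n\}
\end{equation}
up to a null set, because $\log V_K\le C4^n$ off the right side. Let $\eps_n=m\{\Phi>2^n\}+e^{-5^n}$, so that $\eps_n=O(2^{-n})$.

Fix $n_0$ and put $\xi_I=r$ for $I\in\mathcal D_{n_0-1}$. If $n\ge n_0$ and $I\in\mathcal D_n$ lies in $\hat I\in\mathcal D_{n-1}$, choose $\xi_I>\xi_{\hat I}$ such that
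$$
a_I+\eps_n=\frac\pi{40}(\xi_I-\xi_{\hat I})^2,\qquad\text{where } a_I=m\big(G_I\cap\mathbb A(\xi_{\hat I},\xi_I)\big).
$$
The squares containing a given point $\zeta$ have disjoint annuli. Hence $\sum_Ia_I\le\int\#Z\,dm\le C$, and
\begin{align*}
\int\big(\sup_n\xi_{I_n(t)}-r\big)\,d\mu(t)&\le C\sum_I a_I^{1/2}\mu(I)+C2^{-n_0/2}\\
&\le C\Big(\sum_{n\ge n_0}\sum_{I\in\mathcal D_n}\mu(I)^2\Big)^{1/2}+C2^{-n_0/2}.
\end{align*}
Two points $t,t'$ share a square of $\mathcal D_n$ for at most $C(1+\log^+\log^+|t-t'|^{-1})$ values of $n$. By \eqref{energy}, the right side tends to zero as $n_0\to\infty$. By Fatou's lemma, for $\mu$-almost every $t$ there are arbitrarily large $n_0$ with $\sup_n\xi_{I_n(t)}<2r$. In view of \eqref{incl}, the radii $\xi_{I_n(t)}$ then satisfy \eqref{annular}.
\end{proof}

Now let $K=\sum s_nu_n\otimes v_n$ be of trace class, and let $E_N$ be the spectral measure of $N$. With $\theta=1/2$ in \eqref{XY}, the operator $M(z)=Y^*J^*X$ has entries
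$$M_{jk}(z)=\sqrt{s_js_k}\int\frac{d\pe{E_N(\lambda)u_k,v_j}}{\lambda-z}.$$
Its trace norm is at most $\norm X_2\norm Y_2$, so it is locally integrable. Thus the \emph{perturbation determinant} $\Delta(z)=\det(I+M(z))$ is defined almost everywhere.

\begin{theorem}\label{trace}
Let $N$ be normal and $K$ of trace class. Each of the following conditions implies that $N+K$ admits a regular functional calculus and is super-decomposable:
\begin{enumerate}
\item[(a)] $\log^+\log^+(1/|\Delta|)\in L^q_{\rm loc}(m)$ for some $q>1$;
\item[(b)] $\log^+(1/|\Delta|)$ is locally integrable on almost every horizontal and almost every vertical line.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Pi_n$ be the projection on the first $n$ coordinates of $\ell^2$. For any $\theta$, the operators $J^*X\Pi_nY^*$ converge in norm to $Q_\theta$. Their non-zero eigenvalues are those of $\Pi_nY^*J^*X\Pi_n$, a matrix diagonally similar to $\Pi_nM\Pi_n$. So $Q_\theta$ and $M$ have the same non-zero eigenvalues, with multiplicities, and $t\mapsto\det(I+tM)(I+tQ)^{-1}$ is entire. The logarithm of its norm is subharmonic. Averaging it over $|t-1|=1$ and using \eqref{Vbound} with $t_0=2$, we get
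$$
\log V_K(z,1)\le\log(1/|\Delta(z)|)+2\norm{M(z)}_1+C(1+\Phi(z)).
$$
Thus the admissible weight $w=V_K(\cdot,1)^{-2}$ satisfies $\log(1/w)\le2\log^+(1/|\Delta|)+g$ with $g\in L^1(\Omega)$. Under (a), $m\{w<e^{-2^n}\}=O(n^{-q})$ and Corollary \ref{domar} applies.

Assume (b). Let $U\subseteq\Omega$ be an open square with centre $c$ and side $4r$, parallel to the axes. Let $\gamma_s$ be the boundary of the concentric square of side $2s$. There is a set $G\subseteq(r,2r)$ of length $|G|>0$ such that $\int_{\gamma_s}\log(1/w)\,|dz|\le C$ for $s\in G$. If $f$ is holomorphic and $\int_U|f|w\,dm\le1$, then $\int_{\gamma_s}|f|w\,|dz|\le1/|G|$ for some $s\in G$. As $\log^+|f|\le\log(1/w)+|f|w$, the integral of $\log^+|f|$ over $\gamma_s$ is bounded independently of $f$. Harmonic measure on $\gamma_s$ at points of $B(c,r/2)$ has density at most $C/r$. Hence $|f|\le C$ on that disc, and $w$ is a Levinson weight.
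\end{proof}

\begin{remark}
The cuts in \cite{GG26} are built from the inverses of certain operators $I+Y(z)X(z)$, whose determinant is $\Delta(z)$. Under \eqref{logcond} this determinant is continuous on almost every horizontal and vertical line. Invertibility along those lines is therefore a special case of (b).
\end{remark}

\section{Perturbations that are not super-decomposable}\label{sec5}

In this section we show that neither the class $\Sg$ nor the exceptional set in Theorem \ref{main} can be improved. We construct matrices $T$ for which a bound on $\norm{\ph(T)}$ forces the values of $\ph$ on a fine lattice to be extremely close to those of a bounded holomorphic function. Along a chain of squares of total length about $1$, this prevents $\ph$ from passing from $0$ to $1$.

\subsection{A finite-dimensional construction}
A \emph{patch} consists of positive integers $\nu$ and $q\le L$, with $L$ a power of two, of complex numbers $c_1,\dots,c_q$, and of powers of two
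$$
1\ge\varrho\ge2^{-L}\ge\delta_1\ge\dots\ge\delta_q\ge4^{-L}.
$$
We put $\delta_{q+1}=2^{-20L}$ and $\Gamma_L=2^{-10L}(\Z+i\Z)$. For $t\neq0$ let $g_i(t)=6(|t^{-1}-c_i|+2^{-\nu}|t|^{-1})$. The patch is \emph{rigid at $t$} if
\begin{equation}\label{rigid}
g_1(t)\cdots g_j(t)<2^L\quad(1\le j\le q),\qquad g_1(t)\cdots g_q(t)<2^{-25L}.
\end{equation}
A \emph{chain} is a family of patches, indexed by $n_0\le n\le n_1$, such that $L_n$ is non-decreasing, $L_n\ge8^n$ and $64\le\sum\varrho_n\le65$. We always take $n_0$ larger than a suitable absolute constant. Put $x_{n_0-1}=0$ and $x_n=x_{n-1}+\varrho_n/64$. The $n$-th patch is placed on the closed square $S_n$ with centre $x_n$ and side $\varrho_n$, parallel to the axes. Its vertices lie in $\Gamma_{L_n}$. The \emph{test points} are the points of $\Gamma_{L_{n_1}}\cap[-2,2]^2$.

Consider one patch, with square $S$. Its $i$-th \emph{layer}, $1\le i\le q$, is the partition of $S$ into $(\varrho/\delta_i)^2$ closed squares of side $\delta_i$. Colour the squares of the last layer with $16$ colours, according to their row and column modulo $4$. Then the concentric triples $3Q$ of squares $Q$ of equal colour are disjoint. A \emph{node} of the patch is a triple $v=(i,Q,a)$, where $Q$ is in the $i$-th layer and $a$ is any colour. Its \emph{successors} are the following:
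\begin{itemize}
\item if $i<q$, the nodes $(i+1,Q',a)$ with $Q'\subseteq Q$;
\item if $i=q$ and $Q$ has colour $a$, the test points in $\Gamma_L\cap S\cap3Q$;
\item otherwise, there are none.
\end{itemize}
Different patches have different nodes, but share the test points.

Take an orthonormal basis with one vector $e_p$ for each test point $p$ and $\nu$ vectors $e_{v,1},\dots,e_{v,\nu}$ for each node $v$. Write $e_v=e_{v,1}=e_{v,\nu+1}$. For $v=(i,Q,a)$ choose $z_v\in Q$ and define
\begin{gather*}
De_p=pe_p,\qquad De_{v,j}=z_ve_{v,j}+6\delta_ie_{v,j+1},\\
Ke_{v,\nu}=-6\delta_ic_ie_v+\delta_{i+1}\sum_{v'\text{ successor of }v}e_{v'} .
\end{gather*}
Let $K$ vanish on the other basis vectors. The matrix $D$ is normal and $\norm D\le4$. We choose the points $z_v$ so that its eigenvalues are simple. The discriminant of the characteristic polynomial of $D+tK$ is then a non-zero polynomial in $t$. So $D+tK$ has simple eigenvalues for all but finitely many $t$. If all $c_i$ vanish, this holds for every $t$, by block triangularity.

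Let $\Sigma$ multiply $e_{v,\nu}$ by $\delta_i$ and annihilate the other basis vectors. Then
\begin{equation}\label{sv}
K=X\Sigma\quad\text{with}\quad\norm X\le2+6\max|c_i| .
\end{equation}
Indeed, the vectors $(\delta_{i+1}/\delta_i)\sum e_{v'}$ belonging to nodes with $i<q$ are orthonormal. The entries of $X$ joining a patch to test points are at most $2^{-18L}$, and there are at most $64\cdot2^{20L}$ of them. Over all patches they form a matrix of Hilbert--Schmidt norm at most $1$.

\begin{lemma}\label{patch}
Let $T=D+tK$ and let $\ph$ be a polynomial with $\norm{\ph(T)}\le1$. If a patch is rigid at $t$, there is a function $h$, continuous on $S$ and holomorphic inside, such that
$$|h|\le2,\qquad |h(p)-\ph(p)|\le e^{-L}\quad(p\in\Gamma_L\cap S).$$
\end{lemma}

\begin{proof}
Let $Q$ be a square of the last layer and $a$ its colour. Let $v_i$ be the node of colour $a$ in the $i$-th layer whose square contains $Q$. Put
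$$
\zeta_i(z)=\frac{z-z_{v_i}}{6\delta_i},\qquad \pi_0=1,\qquad\pi_i(z)=\pi_{i-1}(z)\,\frac{6\delta_i}{t\delta_{i+1}}\big(\zeta_i(z)^\nu-1+tc_i\big).
$$
For a vector $y$ write $y_{i,j}=\pe{y,e_{v_i,j}}$ and $y_{0,\nu}=0$, and define
$$
\ell_z(y)=\sum_{i=1}^q\sum_{j=1}^\nu\pi_{i-1}(z)\,\zeta_i(z)^{j-1}y_{i,j}.
$$
From the definition of $T$,
$$
\sum_{j=1}^\nu\zeta_i^{j-1}\big((T-z)y\big)_{i,j}=t\delta_iy_{i-1,\nu}-6\delta_i(\zeta_i^\nu-1+tc_i)\,y_{i,\nu}.
$$
After multiplication by $\pi_{i-1}$ the sum over $i$ telescopes, and
\begin{equation}\label{telescope}
\ell_z((T-z)y)=-t\delta_{q+1}\pi_q(z)\,y_{q,\nu}.
\end{equation}

Let $p\in\Gamma_L\cap S\cap3Q$ and write $(\ph(T)-\ph(p))e_{v_1}=(T-p)y$, where $y$ is a polynomial in $T$ applied to $e_{v_1}$. The vector $y$ involves only test points and nodes of this patch with colour $a$. Among those nodes, only $v_q$ has $p$ as a successor. Hence $\pe{(T-p)y,e_p}=t\delta_{q+1}y_{q,\nu}$. Since $\ell_z(e_{v_1})=1$, identity \eqref{telescope} becomes
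$$
\ph(p)-P_Q(p)=\pi_q(p)\pe{\ph(T)e_{v_1},e_p},\qquad\text{where }P_Q(z)=\ell_z(\ph(T)e_{v_1}).
$$
On $3Q$ we have $|\zeta_i|\le1/2$, and so $|\pi_j|\le(\delta_1/\delta_{j+1})\,g_1(t)\cdots g_j(t)$. By \eqref{rigid}, the polynomial $P_Q$ satisfies $|P_Q|\le2q4^L\le8^L$ on $3Q$, and
\begin{equation}\label{close}
|\ph(p)-P_Q(p)|\le2^{-5L}\qquad(p\in\Gamma_L\cap S\cap3Q).
\end{equation}

Cauchy's estimate gives $|P_Q'|\le2^{5L+1}$ on $2Q$. The rectangles $2Q\cap2Q'\cap S$ have their vertices in $\Gamma_L$, which has mesh $2^{-10L}$. Also $|\ph(p)|\le1$, since $Te_p=pe_p$. So \eqref{close} implies
$$
|P_Q|\le1+C2^{-5L},\qquad|P_Q-P_{Q'}|\le C2^{-5L}\qquad\text{on }2Q\cap2Q'\cap S .
$$
Let $(\chi_Q)$ be a smooth partition of unity near $S$ with $\supp\chi_Q\subset2Q$ and $|\nabla\chi_Q|\le C4^L$, and let $P=\sum\chi_QP_Q$. Since $\sum\db\chi_Q=0$, we get $|\db P|\le C8^{-L}$ on $S$. The function
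$$h(\lambda)=P(\lambda)-\frac1\pi\int_S\frac{\db P(z)}{\lambda-z}\,dm(z)$$
differs from $P$ by at most $C8^{-L}$. As $L$ is large, it has the stated properties.
\end{proof}

\begin{proposition}\label{chain}
Suppose that all patches of a chain are rigid at $t$ and that $T=D+tK$ has simple eigenvalues. If $R$ commutes with $T$, $Re_0=e_0$, and $Re_p=0$ for all real test points $p\ge1$, then $\norm R\ge\exp(8^{n_0-1})$.
\end{proposition}

\begin{proof}
We have $R/\norm R=\ph(T)$ for a polynomial $\ph$. We prove by descending induction that
\begin{equation}\label{induction}
|\ph|\le\exp(-8^n)\quad\text{on }\Gamma_{L_n}\cap[x_n,2]\qquad(n_0-1\le n\le n_1),
\end{equation}
where $L_{n_0-1}=L_{n_0}$. The case $n=n_0-1$ gives the result, because $\ph(0)=1/\norm R$. The case $n=n_1$ holds because $x_{n_1}\ge1$.

Assume \eqref{induction} for some $n\ge n_0$, and let $h$ be given by Lemma \ref{patch} on $S_n$. Put $b=8^{n-1}$, $k=2b$ and $d=\varrho_n/(64k)$. The points $x_n+jd$, $0\le j<k$, belong to $\Gamma_{L_n}$, and $|h|\le2e^{-8b}$ at each of them. Let $P$ be the Lagrange polynomial of $h$ at these points. Every $z\in[x_{n-1},x_n]$ is within $2kd=\varrho_n/32$ of all of them, so
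$$
|P(z)|\le2e^{-8b}\sum_{j=0}^{k-1}\frac{(2k)^{k-1}}{j!\,(k-1-j)!}\le2e^{-8b}(4e)^k\le2e^{-3b}.
$$
Hermite's remainder formula on the circle $|\zeta-x_n|=\varrho_n/4$ gives
$$|h(z)-P(z)|\le2\cdot\tfrac{16}{15}\big(\tfrac2{15}\big)^k\le3e^{-4b}.$$
Hence $|\ph|\le e^{-8b}+2e^{-3b}+3e^{-4b}\le e^{-b}$ on $\Gamma_{L_n}\cap[x_{n-1},x_n]$. Since $\Gamma_{L_{n-1}}\subseteq\Gamma_{L_n}$, this is \eqref{induction} for $n-1$.
\end{proof}

\begin{corollary}\label{sum}
If an operator $T$ has reducing parts as in Proposition \ref{chain} with arbitrarily large $n_0$, then $T$ is not super-decomposable.
\end{corollary}

\begin{proof}
Suppose that $R$ corresponds to the cover $U=\{\operatorname{Re}z<2/3\}$, $V=\{\operatorname{Re}z>1/3\}$. If $Tx=px$ with $p\notin\overline U$, then $Rx\in\ker(T-p)\cap\overline{RH}=\{0\}$. Likewise $Rx=x$ if $p\notin\overline V$. So the compression of $R$ to each of the reducing parts satisfies the hypotheses of Proposition \ref{chain}. This contradicts the boundedness of $R$.
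\end{proof}

\subsection{Optimality of the class and of the exceptional set}

\begin{theorem}\label{sharp ideal}
Let $K_0$ be a compact operator not in $\Sg$. There are a diagonal operator $D$ and a compact operator $K$ with $s_n(K)\le s_n(K_0)$ for all $n$ such that $D+tK$ is not super-decomposable for any $t\ne0$.
\end{theorem}

\begin{proof}
Let $(s_n)$ be any non-increasing null sequence violating \eqref{star}, and let $\tau$ be the associated function. We first extract patches from it. Put
$$
b_l=4^{-l}\#\{n:2^{-l}\le s_n<2^{1-l}\},\quad a_k=2^{-k}\!\!\sum_{2^k\le l<2^{k+1}}\!\!b_l,\quad\alpha_j=\!\!\sum_{2^j\le k<2^{j+1}}\!\!a_k .
$$
Then $\tau(2^j)\le C\sum_{i\ge j}\alpha_i$, so the integral in \eqref{star} is at most
$$C\sum_j2^{j/2}\sum_{i\ge j}\alpha_i^{1/2}\le C\sum_i(2^i\alpha_i)^{1/2}.$$
The last series therefore diverges. It still diverges if we keep only the indices $j\ge3$ with $\alpha_j\ge4^{-j}$.

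For such a $j$, let $\varrho$ be the largest power of two with $\varrho\le1$ and $\varrho^2\le2^{-j-2}\alpha_j$. Then $\varrho\ge2^{-3j/2-2}$. A layer of side $2^{-l}$ has $\varrho^24^l$ squares. So the terms counted by $b_l$ suffice for $\lfloor b_l/\varrho^2\rfloor$ such layers, each square receiving its own term $s_n\ge2^{-l}$. For a given $k$, the indices $2^k\le l<2^{k+1}$ supply at least $2^k(a_k/\varrho^2-1)$ layers. From these we form at least $a_k/\varrho^2-2$ patches with
$$q=L=2^k,\qquad\nu=1,\qquad c_i=0 .$$
The indices $2^j\le k<2^{j+1}$ thus supply at least $\alpha_j/\varrho^2-2^{j+1}\ge2^{j+1}$ patches, of which we keep $2^{j-3}$.

List all the patches kept in order of non-decreasing $L$. If the $n$-th comes from the index $j$, then $n\le2^{j-2}$ and $L_n\ge2^{2^j}\ge8^n$. Moreover,
$$\sum_n\varrho_n\ge c\sum_j\min\{2^j,(2^j\alpha_j)^{1/2}\}=\infty .$$
Hence the list contains a chain starting at any large $n_0$. Here $g_i(t)=9/|t|$, so the patches are rigid whenever $|t|\ge2^{29}$. Each square gives $16$ nodes, so by \eqref{sv} the perturbation $K'$ of the chain satisfies $s_n(K')\le2s_{\lceil n/16\rceil}$.

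The failure of \eqref{star} is preserved when finitely many terms are deleted and when the sequence is multiplied by a constant in $(0,1)$. It is also preserved on passing to $(s_{16n})$, whose function $\tilde\tau$ satisfies $\tau(x)\le16\tilde\tau(x)+16\exp(-2e^x)$.

We now define matrices $D^{(\ell)},K^{(\ell)}$ for $\ell=1,2,\dots$ recursively. Let $r$ be the sum of the ranks of the preceding $K^{(\ell')}$. Apply the above to $s_n=2^{-30}\ell^{-1}s_{16n+r}(K_0)$, with $n_0\ge\ell$. Let $D^{(\ell)}$ be the normal matrix of the chain and $K^{(\ell)}=2^{29}\ell K'$. Then $s_n(K^{(\ell)})\le s_{n+r}(K_0)$, and Proposition \ref{chain} applies to $D^{(\ell)}+tK^{(\ell)}$ whenever $|t|\ge1/\ell$. By Corollary \ref{sum}, $D=\bigoplus D^{(\ell)}$ and $K=\bigoplus K^{(\ell)}$ are as required.
\end{proof}

An ideal containing $K_0$ contains every $K$ with $s_n(K)\le s_n(K_0)$. Theorems \ref{main} and \ref{sharp ideal} therefore combine as follows.

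\begin{corollary}
For a two-sided ideal $\mathcal I$ of $\mathcal L(H)$ consisting of compact operators, the following are equivalent:
\begin{enumerate}
\item[(a)] $\mathcal I\subseteq\Sg$;
\item[(b)] for every normal $N$ and $K\in\mathcal I$, the operator $N+tK$ admits a regular functional calculus for all $t$ outside a polar set;
\item[(c)] for every diagonal $D$ and $K\in\mathcal I$, the operator $D+tK$ is super-decomposable for some $t\ne0$.
\end{enumerate}
The Schatten class of exponent $p$ has these properties if and only if $p\le2$.
\end{corollary}

\begin{theorem}\label{sharp polar}
For every compact polar set $E\subset\C\setminus\{0\}$ there are a diagonal operator $D$ and $K\in\Sg$ such that $D+tK$ is not super-decomposable for any $t\in E$.
\end{theorem}

\begin{proof}
The set $E^{-1}=\{1/t:t\in E\}$ is polar, so its Chebyshev constant is zero \cite[\S5.5]{Ra}. Let $M$ be a power of two with $2^M>6\operatorname{diam}E^{-1}$. Take a large power of two $n_0\ge M$ and put
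$$
L=8^{2n_0},\qquad q=L/M,\qquad\varrho=64/n_0,\qquad\delta_1=\dots=\delta_q=2^{-L}.
$$
If $n_0$ is large enough, there are $c_1,\dots,c_q$ in the convex hull of $E^{-1}$ with $\prod_i6|t^{-1}-c_i|<2^{-25Mq}$ on $E$. For large $\nu$ the resulting patch is rigid on a neighbourhood of $E$. Its copies indexed by $n_0\le n<2n_0$ form a chain; let $D_M,K'$ be the corresponding matrices.

Since $E$ has zero area, there is $\gamma$ close to $1$ such that $\gamma E$ lies in that neighbourhood and avoids the finitely many $t$ for which $D_M+tK'$ has a multiple eigenvalue. Put $K_M=\gamma K'$. Then Proposition \ref{chain} applies to $D_M+tK_M$ for every $t\in E$.

By \eqref{sv}, $\norm{K_M}\le C2^{-L}$, and the rank of $K_M$ is at most $16n_0q\varrho^24^L\le CL4^L/(Mn_0)$, where $C$ depends only on $E$. Hence $\tau_{K_M}(x)\le C/(Mn_0)$ for all $x$, and $\tau_{K_M}(x)\le CM^{-1}\exp(-e^x)$ for $x\ge\log(2L)$. As $\log(2L)\le Cn_0$, the integral \eqref{star} for $K_M$ is at most $CM^{-1/2}$. This integral is subadditive under direct sums, so $K=\bigoplus_MK_M$ belongs to $\Sg$. Take $D=\bigoplus_MD_M$ and apply Corollary \ref{sum}.
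\end{proof}

\begin{remark}\label{nocuts}
In Theorem \ref{main} the partitions of unity cannot be replaced by idempotents for any ideal larger than the trace class. Let $s_n\downarrow0$ and $\sum s_n=\infty$. Using consecutive blocks of this sequence, form bidiagonal matrices $D_\ell+tK_\ell$ with diagonal $0=\lambda_0<\dots<\lambda_r$ and subdiagonal entries $ts_{n+j}$, where $\lambda_j-\lambda_{j-1}=s_{n+j}/\ell$ and $\lambda_{r-1}<1\le\lambda_r$. An idempotent in the bicommutant of their direct sum acts on each block as a polynomial with values $0$ or $1$ at the $\lambda_j$. If it takes both values on the $\ell$-th block, one of its entries has modulus $|t|\ell$. So for $t\ne0$ no such idempotent serves for the cover used in Corollary \ref{sum}.
\end{remark}

\section{Rank-one perturbations of diagonal operators}\label{sec6}

In this last section we show that Theorem \ref{HS} is sharp. We combine Wolff's series \cite{Wo} with a quasianalyticity argument of the kind used for the converse of Levinson's theorem; see \cite{Be}.

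Let $f:[0,\infty)\to\R$ be a non-zero Lipschitz function with compact support. Assume that $f'$ is a non-zero constant on each of countably many disjoint open intervals $I_i\subset(0,\infty)$ and vanishes almost everywhere else. Fill each annulus $\{|z|^2\in I_i\}$, up to a null set, with disjoint discs $B_n=B(\lambda_n,r_n)$. Put
$$
c_n=-r_n^2\lambda_nf'(|\lambda_n|^2),\qquad F(z)=\sum_n\frac{c_n}{\lambda_n-z}.
$$
Let $D=\operatorname{diag}(\lambda_n)$, and let $u=(\alpha_n)$, $v=(\beta_n)$ satisfy $\alpha_n\overline{\beta_n}=c_n$ and $|\alpha_n|=|\beta_n|$. By the Cauchy--Green formula,
$$f(|z|^2)=\frac1\pi\int\frac{\zeta f'(|\zeta|^2)}{z-\zeta}\,dm(\zeta).$$
If $z\notin B_n$, the disc $B_n$ contributes $c_n/(\lambda_n-z)$, by the mean value property. So $F(z)=f(|z|^2)$ outside the discs, and inside $B_n$ the two functions differ only through the $n$-th terms. Let $J$ be a closed interval whose endpoints lie in no $I_i$, and put $S_J=\{|z|^2\in J\}$. Each disc lies in $S_J$ or misses it, and summing over the discs gives
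\begin{equation}\label{wolff}
\sum_{\lambda_n\in S_J}|c_n|+\int_{S_J}|F(z)-f(|z|^2)|\,dm(z)\le C\int_J|f'| .
\end{equation}

\begin{lemma}\label{nondec}
Let $y_0>0$ and $f(y_0)=-1/t$. Suppose that there are uniformly bounded closed intervals $J_k\ni y_0$, with endpoints in no $I_i$, such that $\int_{J_k}|f'|\le Ce^{-2^k}$ and $\sum_k|J_k|=\infty$. Then $T=D+t\,u\otimes v$ is not decomposable.
\end{lemma}

\begin{proof}
Put $z_0=\sqrt{y_0}$, $r=z_0/10$ and $\Delta=1+tF$. Suppose that $T$ is decomposable. Then $u=x^1+x^2$, where $x^j$ lies in an invariant subspace $H_j$, $\sigma(T|_{H_1})\subseteq\overline{B(z_0,3r)}$, and $\sigma(T|_{H_2})$ misses $B(z_0,2r)$. Let
$$G_j(z)=\sum_n\frac{x^j_n\overline{\beta_n}}{\lambda_n-z},\qquad b_j(z)=\pe{(T|_{H_j}-z)^{-1}x^j,v}.$$
Multiply the $n$-th coordinate of the equation $(T-z)h=x^j$ by $\overline{\beta_n}/(\lambda_n-z)$ and sum. This gives $G_j=\Delta b_j$ almost everywhere off $\sigma(T|_{H_j})$. Also $G_1+G_2=F$.

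Choose a smooth function $b$ equal to $tb_2-1$ on $B(z_0,r)$ and to $-tb_1$ off $B(z_0,4r)$. Then $\psi=-tG_1-\Delta b$ equals $1$ almost everywhere on the first disc and $0$ almost everywhere off the second. The distribution $\eta=\db\psi$ is a measure supported in $\{r\le|z-z_0|\le4r\}$. It annihilates the functions holomorphic near $\overline{B(z_0,4r)}$, and
\begin{equation}\label{one}
\int\frac{d\eta(z)}{z_0-z}=\pi,\qquad|\eta|\le C\sum_n(|x^1_n|+|\alpha_n|)|\beta_n|\delta_{\lambda_n}+C|\Delta|\,m .
\end{equation}
By \eqref{wolff} and the Cauchy--Schwarz inequality, $|\eta|(S_{J_k})\le C\exp(-2^{k-1})$.

Let $\eta_-$ and $\eta_+$ be the restrictions of $\eta$ to $\{|z|<z_0\}$ and $\{|z|\ge z_0\}$. With the principal branch of the power, the function
$$
\Psi(\xi)=\int(z/z_0)^\xi\,d\eta_-=-\int(z/z_0)^\xi\,d\eta_+
$$
is entire, of exponential type, and bounded on $\R$. Write $J_k=[y_0-l_k,y_0+l_k']$. For $2^k\le\xi\le2^{k+1}$, splitting the integrals at $S_{J_k}$ gives
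$$|\Psi(\xi)|\le C\exp(-c2^kl_k),\qquad|\Psi(-\xi)|\le C\exp(-c2^kl_k').$$
Thus $\int_\R(1+\xi^2)^{-1}\log|\Psi(\xi)|\,d\xi=-\infty$, which forces $\Psi=0$ \cite[Chapter III]{Ko}. So both $\eta_\pm$ annihilate the polynomials. For each of them, one of the two real half-lines issuing from $z_0$ avoids its support. By Runge's theorem both annihilate $1/(z_0-z)$, contrary to \eqref{one}.
\end{proof}

\begin{theorem}\label{sharp HS}
For a non-empty compact set $E\subset\R\setminus\{0\}$ the following are equivalent:
\begin{enumerate}
\item[(a)] $E$ has zero $\log\log$ capacity;
\item[(b)] there are a diagonal $D$ and vectors $u,v$ such that $D+t\,u\otimes v$ is not decomposable for any $t\in E$;
\item[(c)] there are a normal $N$ and a Hilbert--Schmidt $K$ such that $N+tK$ is not super-decomposable for any $t\in E$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (c), and (c) implies (a) by Theorem \ref{HS}. Assume (a). The set $E'=\{-1/t:t\in E\}$ has zero $\log\log$ capacity, and hence zero length.

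We recall Evans's argument. Truncate the kernel in \eqref{energy} at height $j$, and let $\mu_j$ be a probability measure on $E'$ of least energy $\mathcal E_j$. Varying $\mu_j$ towards a point mass shows that its potential is at least $\mathcal E_j$ on $E'$. Also $\mathcal E_j\to\infty$, since otherwise a weak limit would satisfy \eqref{energy}. So a suitable infinite convex combination $\mu$ of the $\mu_j$ has infinite potential on $E'$, which means that
\begin{equation}\label{evans}
\sum_k\mu\big([s-e^{-2^k},s+e^{-2^k}]\big)=\infty\qquad(s\in E').
\end{equation}

Let $[a,b]$ be the convex hull of $E'$. For $s\in[a,b]$ put
$$y^-(s)=1+s-a+\mu([a,s)),\qquad y^+(s)=y^-(s)+\mu(\{s\}).$$
The intervals $[y^-(s),y^+(s)]$ partition $[1,y^+(b)]$; let $f=s$ on each of them. Let $f=a$ on $[0,1]$, let $f$ go linearly to $0$ on $[y^+(b),y^+(b)+1]$, and let $f=0$ afterwards. On $[1,y^+(b)]$ the function $f$ is non-decreasing and Lipschitz, with slope $1$ over the gaps of $E'$. These account for its whole increase, so $f$ is of the kind considered above.

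Given $s\in E'$, let $s_k'\le s_k''$ be the extreme points of $E'\cap[s-e^{-2^k},s+e^{-2^k}]$. By \eqref{evans}, the intervals $J_k=[y^-(s_k'),y^+(s_k'')]$ satisfy the hypotheses of Lemma \ref{nondec} with $y_0=y^-(s)$ and $t=-1/s$.
\end{proof}

We conclude with the example announced in the Introduction. It explains why Theorem \ref{trace} is stated in terms of the determinant rather than the point spectrum.

\begin{example}\label{example}
Let $f$ be continuous, with $f=-3/2$ on $[0,1/2]$, $f(1)=-1$, $f(1+1/k)=-1+e^{-2^k}$ for $k\ge1$, and $f=0$ on $[3,\infty)$, and linear in between. By Lemma \ref{nondec} with $J_k=[1,1+1/k]$, the operator $T=D+u\otimes v$ is not decomposable.

We choose the discs as follows. Remove the inscribed disc from the unit square and divide the rest into Whitney squares of sides $d_j$. Since $\sum d_j^2<1$ and $\sum d_j^{3/2}<\infty$, we have $\sum d_j^p<1$ for some $p\in(1,2)$. Iteration fills the square, up to a null set, with discs whose radii are in $\ell^p$. Place a scaled copy of this packing in each Whitney square of each annulus. Every annulus has at most $C2^j$ Whitney squares of side $2^{-j}$, and the slopes of $f$ decay rapidly. Hence $(\alpha_n),(\beta_n)\in\ell^p$, and \eqref{logcond} holds.

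Suppose that $z\notin\{\lambda_n\}$ and that $T-z$ or its adjoint has a kernel. Then $F(z)=-1$ and $\sum|c_n||\lambda_n-z|^{-2}<\infty$. In each $B_n$ the function $F$ is meromorphic and non-constant, so it takes the value $-1$ at most countably often. Outside the discs, $F(z)=-1$ only if $|z|=1$, and for such $z$
$$
\sum_n\frac{|c_n|}{|\lambda_n-z|^2}\ge c\int_{1/2<|\zeta|^2<1}\frac{dm(\zeta)}{|\zeta-z|^2}=\infty .
$$
Thus $T$ and $T^*$ have at most countably many eigenvalues.

The decomposability statements in \cite{GG25,GG26} therefore need a further hypothesis. The step affected is \cite[Lemma 3.4]{GG25}, where $(D-\xi)^{-1/2}(T-\xi)$ is taken to have dense range. This is so only when the perturbation determinant does not vanish at $\xi$.
\end{example}

\end{document}
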